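\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\vn}{\varnothing}
\newcommand{\ot}{\otimes}
\newcommand{\sm}{\setminus}
\newcommand{\la}{\lambda}
\newcommand{\ts}{\mathtt s}
\newcommand{\ttt}{\mathtt t}
\newcommand{\bi}{{\boldsymbol i}}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\ui}{\underline{\bi}}
\newcommand{\uj}{\underline{\bj}}
\newcommand{\Par}{\operatorname{\mathsf{Par}}}
\newcommand{\Std}{\operatorname{\mathsf{Std}}}
\newcommand{\Shape}{\operatorname{\mathsf{Shape}}}
\newcommand{\gdim}{\operatorname{gdim}}
\newcommand{\rad}{\operatorname{rad}}

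\title[RoCK blocks and the seminormal form]
{RoCK blocks, wreath products and the seminormal form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C08; Secondary 20C30}

\begin{document}

\begin{abstract}
Evseev proved Turner's conjecture that truncating a RoCK block of weight $d$
of a symmetric group or Hecke algebra by a product of block idempotents gives
a matrix algebra over the wreath product of a block of weight one with
$\fS_d$. We give a short proof of this theorem, over every field and in its
graded form. Up to sign, the Coxeter generators of $\fS_d$ are the degree zero
components of truncated block transpositions. A telescoping product in Young's
seminormal form shows that these elements are invertible, and a dimension
count then forces the Coxeter relations. No semicuspidal algebras, R-matrices
or diagram calculations are needed.
\end{abstract}

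\maketitle

\section{Introduction}

\subsection{The main result}
Throughout, $F$ is a field and $\xi\in F$ has finite quantum characteristic
$e\ge2$. That is, $e$ is the least positive integer with
$1+\xi+\cdots+\xi^{e-1}=0$. Given a unit $q$ in a commutative ring $R$, the
Iwahori--Hecke algebra $\cH_n(R,q)$ has generators $T_1,\dots,T_{n-1}$, which
satisfy the braid relations of $\fS_n$ and the relations $(T_k-q)(T_k+1)=0$.
Put $\cH_n=\cH_n(F,\xi)$, so that $\cH_n=F\fS_n$ when $\xi=1$. These algebras
form a tower $\cH_0\subset\cH_1\subset\cdots$.

The blocks $\cH_{\rho,d}=b_{\rho,d}\cH_n$ of $\cH_n$ are labelled by an
$e$-core $\rho$ and a weight $d\ge0$ with $|\rho|+de=n$. By Chuang and
Rouquier~\cite{CR}, the weight determines a block up to derived equivalence,
so it is natural to study the most regular blocks of each weight. These are
the \emph{RoCK blocks} of Definition~\ref{def:rock}. For $\xi=1$ and $d<e$,
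Chuang and Kessar~\cite{CK} showed that they are Morita equivalent to
$\cH_{\vn,1}\wr\fS_d$. Turner~\cite[Conjecture 82]{Tu} predicted, again for
$\xi=1$, that the bound on $d$ can be dropped once the block is truncated by
an idempotent, and he proved this for $e=2$. His idempotent is equal to
\[
 f_{\rho,d}=b_{\rho,0}\,b_{\rho,1}\cdots b_{\rho,d}\in\cH_{\rho,d}.
\]
The purpose of this paper is to give a simpler proof of Evseev's solution of
the conjecture.

\begin{thm}[{Evseev~\cite[Theorem 1.1]{Ev}}]\label{thm:main1}
If $\cH_{\rho,d}$ is a RoCK block and $f=f_{\rho,d}$, then
\[
 f\cH_{\rho,d}f\cong\cH_{\rho,0}\ot_F(\cH_{\vn,1}\wr\fS_d)
\]
as $F$-algebras. In particular, $f\cH_{\rho,d}f$ and $\cH_{\vn,1}\wr\fS_d$
are Morita equivalent.
\end{thm}

We also prove the graded refinement~\cite[Theorem 3.4]{Ev}, which is
Theorem~\ref{thm:main2} below.

The proof in~\cite{Ev} presents the truncated block, up to the factor
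$\cH_{\rho,0}$, as a quotient of an infinite-dimensional algebra, which is cut
out of a semicuspidal quotient of a Khovanov--Lauda--Rouquier (KLR) algebra.
In that algebra the generators of $\fS_d$ are built from the R-matrices
of~\cite{KKK}, and their relations are checked one by one. A further argument
proves surjectivity. The case $e=2$ needs its own calculations in both steps.
One can replace the R-matrices by the affine zigzag presentation of Kleshchev
and Muth~\cite{KM}, as in~\cite{EK}, but that presentation rests on explicit
diagram calculations.

We stay inside $\cH_n$. Let $D=\cH_{\vn,1}^{\ot d}$, and let $C$ be the
centraliser of $\cH_{\rho,0}$ in $f\cH_{\rho,d}f$. There are three steps.
\begin{enumerate}[(1)]
\item A parabolic subalgebra makes $C$ into a projective $D$-module. Graded
dimensions show that it is free, with a basis in degree $0$.
\item Let $w_r$ interchange two consecutive intervals of $e$ letters. Then
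$fT_{w_r}f$ interchanges two factors of $D$. Its square is easy to compute on
the seminormal vectors in which the two intervals fill hooks of different
shapes. By projectivity, these vectors suffice to show that the square is
unipotent.
\item Dedekind's argument for the independence of characters shows that the
degree $0$ components of the $fT_{w_r}f$ generate $C$ over $D$, and that only
scalars centralise $D$ in degree $0$. The Coxeter relations follow, after a
change of signs.
\end{enumerate}
From KLR theory we need only the grading on $\cH_n$, its homogeneous
generators and its graded dimension (Theorem~\ref{thm:BK}). These are also
inputs to~\cite{Ev}.

No result of~\cite{Ev,EK,KM} is assumed, but several ingredients come from
earlier work. Lemma~\ref{lem:CK} is due to Chuang and Kessar. The passage to
$C$, its graded dimension and the graded dimension of $\cH_{\vn,1}$ are
in~\cite[Sections 4 and 5]{Ev}; the ungraded count for $\xi=1$
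is~\cite[Proposition 81]{Tu}. Evseev also identified his generators, after
constructing them, with the degree $0$ components of
$(-1)^efT_{w_r}f$~\cite[Proposition 9.5]{Ev}. What is new here is a direct
proof that these elements work. The plan of first finding units that permute
the tensor factors and then normalising them is familiar from Clifford theory;
compare the treatment of spin RoCK blocks by Kleshchev and
Livesey~\cite[Chapter 4]{KL}.

\subsection{Outline of the paper}
Sections~\ref{sec:rock} and~\ref{sec:tools} recall RoCK blocks, the seminormal
form and the grading. The graded dimensions of $C$ and $\cH_{\vn,1}$ are found
in Sections~\ref{sec:comb} and~\ref{sec:one}. Step~(1) is carried out in
Section~\ref{sec:free}, and steps~(2) and~(3) in Section~\ref{sec:wreath}.

\subsection{General notation}
Gradings are over $\mZ$. The degree $k$ components of a graded space $V$ and
of a vector $v$ are $V_{\{k\}}$ and $v_{\{k\}}$. We put
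$V_{\ge k}=\bigoplus_{l\ge k}V_{\{l\}}$ and
$\gdim V=\sum_k(\dim V_{\{k\}})z^k$. Modules are left modules, and $s_k$ is
the transposition $(k,k+1)$.

For an algebra $B$, a permutation $u\in\fS_d$ acts on $B^{\ot d}$ by moving
the $r$-th factor to place $u(r)$; we write $a\mapsto{}^ua$. The wreath
product $B\wr\fS_d$ is the skew group algebra, in which $ua={}^ua\,u$. If $B$
is graded, then so is $B\wr\fS_d$, with $\fS_d$ in degree $0$.

Partitions are identified with their diagrams. The node in row $a$ and column
$b$ has \emph{content} $b-a$, and its \emph{residue} is the class of $b-a$ in
$I=\mZ/e\mZ$. We write $\Par_e(\rho,d)$ for the set of partitions with core
$\rho$ and weight $d$. Thus $\Par_e(\vn,1)$ consists of the hooks
\[
 h_i=(i+1,1^{e-1-i}),\qquad 0\le i<e.
\]
The standard tableaux of shape $\la$ form the set $\Std(\la)$. For a standard
tableau $\ttt$, let $\ttt_{\le m}$ be the subtableau on the entries
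$1,\dots,m$, let $c_k(\ttt)$ be the content of the node containing $k$, and
let $\bi^{\ttt}=(c_1(\ttt),c_2(\ttt),\dots)\bmod e$ be the residue sequence.

\section{RoCK blocks}\label{sec:rock}

We use the abacus as in~\cite[Section 2.7]{JK}. Given an integer $N$, the
\emph{beads} of a partition $\la$ are the integers $\la_k-k+N$, $k\ge1$. The
integer $et+i$ with $0\le i<e$ is said to lie in row $t$ of runner $i$. Adding
a node of content $p-N$ to $\la$ moves a bead from $p-1$ to $p$. For an
$e$-core $\rho$ there are integers $N_0,\dots,N_{e-1}$ such that the beads on
runner $i$ fill exactly the rows $t<N_i$.

\begin{defi}\label{def:rock}
Let $d\ge1$. The block $\cH_{\rho,d}$ is a \emph{RoCK block} if one can choose
$N$, at least the number of parts of $\rho$, so that $N_{i+1}\ge N_i+d-1$ for
$0\le i\le e-2$.
\end{defi}

Fix such $\rho$, $d$ and $N$ from now on, and put $\kappa=-N+e\mZ\in I$.
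Partitions $\la$ with core $\rho$ correspond bijectively to $e$-tuples
$(\la^{(0)},\dots,\la^{(e-1)})$ of partitions, their \emph{quotients}: the
beads of $\la$ on runner $i$ are in rows $\la^{(i)}_k-k+N_i$, $k\ge1$. The
weight of $\la$ is $\sum_i|\la^{(i)}|$.

Give a node $\gamma\in\la^{(i)}$ of content $c$ the \emph{position}
$p(\gamma)=e(N_i+c)+i$. Adding $\gamma$ to a quotient moves a bead from
$p(\gamma)-e$ to $p(\gamma)$. This adds to the partition a rim hook with
contents $p(\gamma)-N-k$, $0\le k<e$. Since $|c|\le|\la^{(i)}|-1$, for $\la$
of any weight we have
\begin{equation}\label{eq:gap}
 p(\gamma')-p(\gamma)>e\bigl(d+1-|\la^{(i)}|-|\la^{(j)}|\bigr)
 \qquad\text{if }\gamma\in\la^{(i)},\ \gamma'\in\la^{(j)},\ i<j.
\end{equation}

The next lemma is essentially~\cite[Lemma 4]{CK}. We include a proof because
$e$ is prime in that paper.

\begin{lem}\label{lem:CK}
Let $\mu\in\Par_e(\rho,r-1)$ and $\la\in\Par_e(\rho,r)$, where $1\le r\le d$.
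Then $\mu\subset\la$ if and only if the quotient of $\la$ is obtained from
that of $\mu$ by adding a node. If this node is in component $i$, then
$\la\sm\mu$ is a translate of $h_i$ whose corner has residue $\kappa$.
\end{lem}

\begin{proof}
The ``if'' part is clear. Suppose that $\mu\subset\la$ but
$\mu^{(i)}\not\subset\la^{(i)}$. Choose $\gamma\in\mu^{(i)}$ addable to
$\la^{(i)}$, and let $p=p(\gamma)$. The quotient of $\mu$ has more nodes of
position $p$ than that of $\la$. On the other hand, the nodes of the quotient
of $\la$ with position in $[y,y+e)$ are counted by the nodes of $\la\sm\rho$
of content $y-N$, so there are at least as many of them as for $\mu$. Taking
$y=p-e+1$ and $y=p$, we find $\gamma'\in\la^{(j)}$ and $\gamma''\in\la^{(k)}$
with
\[
 p-e<p(\gamma')<p<p(\gamma'')<p+e.
\]
In particular $j,k\ne i$. Add $\gamma$ to the quotient of $\la$. The resulting
tuple has at most $d+1$ nodes, so~\eqref{eq:gap} gives $j<i<k$. Its components
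$j$ and $i$ then have at most $d$ nodes between them, and~\eqref{eq:gap} gives
$p-p(\gamma')>e$, a contradiction.

Now let the added node have position $et+i$. For $j\ne i$, runner $j$ is full
in the rows $<N_j-|\la^{(j)}|$ and empty in the rows $\ge N_j+|\la^{(j)}|$.
Also $|t-N_i|\le|\la^{(i)}|-1\le d-1-|\la^{(j)}|$. So row $t-1$ of runner $j$
is occupied if $j>i$, and row $t$ is empty if $j<i$. Thus $\mu$ has beads at
$et-e+i,\dots,et-1$ and none at $et,\dots,et+i$. These $e-i$ beads represent
equal parts of $\mu$. To obtain $\la$ we advance the last of them by $i+1$
places and the others by one place. This adds a translate of $h_i$ whose
corner has content $et-N$.
\end{proof}

\section{The seminormal form and the grading}\label{sec:tools}

\subsection{The seminormal form}
Let $\cO=F[[x]]$, let $K$ be its field of fractions, and put $q=\xi+x$. Write
$\cH_n^{\cO}=\cH_n(\cO,q)$ and $\cH_n^K=\cH_n(K,q)$, so that
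$\cH_n=\cH_n^{\cO}/x\cH_n^{\cO}$. Elements defined over $\cO$ and their
reductions modulo $x$ are denoted by the same symbols. For $a\in\mZ$ let
$[a]=(q^a-1)/(q-1)\in\cO$. Then $[a]\ne0$ for $a\ne0$, and
$[a]\equiv[b]\pmod x$ if and only if $a\equiv b\pmod e$.

The algebra $\cH_n^K$ is split semisimple. Its simple modules $S^\la$ are
indexed by the partitions of $n$, and $S^\la$ has a basis
$\{v_{\ttt}\mid\ttt\in\Std(\la)\}$ with
\begin{equation}\label{eq:semi}
 T_kv_{\ttt}=\frac{q^a}{[a]}\,v_{\ttt}+\frac{[a+1]}{[a]}\,v_{s_k\ttt},
 \qquad a=c_{k+1}(\ttt)-c_k(\ttt),
\end{equation}
where $v_{s_k\ttt}=0$ if $s_k\ttt$ is not standard. The Jucys--Murphy elements
$L_1=0$ and $L_{k+1}=q^{-1}(T_kL_kT_k+T_k)$ act by
$L_kv_{\ttt}=[c_k(\ttt)]v_{\ttt}$. This is Hoefsmit's version~\cite{Ho} of
Young's seminormal form; see~\cite[Section 3]{Ra} or~\cite[Chapter 3]{Ma},
up to rescaling. Identities in $\cH_n^{\cO}$ can be checked on the vectors
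$v_{\ttt}$.

As $\cO$ is complete, the commutative algebra $\cO[L_1,\dots,L_n]$ is a
product of local rings. So for each $\bi\in I^n$ it contains an idempotent
$e(\bi)$, possibly zero, that fixes $v_{\ttt}$ if $\bi^{\ttt}=\bi$ and kills
$v_{\ttt}$ otherwise. Two partitions have the same core and weight exactly
when they have the same multiset of residues~\cite[Theorem 2.7.41]{JK}. The
idempotent of the corresponding block is the sum of the $e(\bi)$ with that
multiset of entries, and a block of weight $0$ is a matrix algebra over $F$;
see~\cite{DJ} and~\cite[Chapter 5]{Ma}. In particular, blocks are defined over
$\cO$ and $K$, and we indicate these versions by superscripts.

\subsection{The KLR grading}
The degree of a standard tableau is defined recursively, starting from $0$ for
the empty tableau. If the largest entry $n$ of $\ttt$ lies in a node $\gamma$
of residue $i$, then $\deg\ttt-\deg\ttt_{\le n-1}$ is the number of addable
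nodes minus the number of removable nodes of $\Shape(\ttt)$, counting only
nodes of residue $i$ in rows below $\gamma$. Let $(\mathtt c_{ij})_{i,j\in I}$
be the Cartan matrix of type $A^{(1)}_{e-1}$.

We grade $\cH_n$ by means of its isomorphism with the cyclotomic KLR algebra
$R_n^{\Lambda_0}$~\cite{BK1,Ro}, making the choices in~\cite{BK1}
independently of $n$. We use only the following properties.

\begin{thm}[Brundan--Kleshchev]\label{thm:BK}
\leavevmode
\begin{enumerate}[(i)]
\item The inclusions $\cH_m\subset\cH_n$ preserve degrees. Each $e(\bi)$ is
homogeneous of degree $0$, and each $(L_k-[i_k])e(\bi)$ is homogeneous of
degree $2$.
\item The algebra $\cH_n$ is generated by the elements in \textup{(i)} and by
elements $\psi_ke(\bi)=e(s_k\bi)\psi_k$, $1\le k<n$, which are homogeneous of
degree $-\mathtt c_{i_k,i_{k+1}}$. If $\mathtt c_{i_k,i_{k+1}}=0$, then
$\psi_k^2e(\bi)=e(\bi)$.
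\item We have $\gdim e(\bi)\cH_ne(\bj)=\sum z^{\deg\ts+\deg\ttt}$, summed over
the pairs of standard tableaux of the same shape with $\bi^{\ts}=\bi$ and
$\bi^{\ttt}=\bj$.
\end{enumerate}
\end{thm}

Parts (i) and (ii) come from the Main Theorem of~\cite{BK1} and the formulas
for the isomorphism, under which $(L_k-[i_k])e(\bi)$ is a nonzero scalar
multiple of the KLR generator $y_ke(\bi)$. Part (iii)
is~\cite[Theorem 4.20]{BK2}; it is unaffected by extending the field.

\begin{thm}\label{thm:main2}
If $\cH_{\rho,d}$ is a RoCK block and $f=f_{\rho,d}$, then there is an
isomorphism of graded algebras
$f\cH_{\rho,d}f\cong\cH_{\rho,0}\ot(\cH_{\vn,1}\wr\fS_d)$.
\end{thm}

This implies Theorem~\ref{thm:main1}, since $\cH_{\rho,0}$ is a matrix
algebra. Its simple module can be graded~\cite[Lemma 2.3]{BK2}, so the Morita
equivalence is graded as well.

\section{Combinatorics of the truncated block}\label{sec:comb}

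\subsection{The algebra $C$}
For the rest of the paper, put $n_r=|\rho|+re$, $n=n_d$, $f=f_{\rho,d}$ and
\[
 A=f\cH_nf,\qquad M=\cH_{\rho,0},\qquad B=\cH_{\vn,1},\qquad D=B^{\ot d}.
\]
The map $a\mapsto af$ is a unital graded homomorphism $M\to A$. Let $C$ be the
centraliser of its image in $A$. This is a graded subalgebra with identity
$f$. Because $M$ is a matrix algebra, multiplication is an isomorphism of
graded algebras
\begin{equation}\label{eq:MC}
 M\ot C\cong A.
\end{equation}
So we have to prove that $C\cong B\wr\fS_d$.

Call a standard tableau $\ttt$ of size $n$ \emph{admissible} if
$\Shape(\ttt_{\le n_r})\in\Par_e(\rho,r)$ for $0\le r\le d$. This condition
depends only on $\bi^{\ttt}$. The idempotent $f$ fixes $v_{\ttt}$ if $\ttt$ is
admissible and kills it otherwise. For admissible $\ttt$, put
$\ttt^0=\ttt_{\le n_0}\in\Std(\rho)$. By Lemma~\ref{lem:CK}, for $1\le r\le d$
the entries $n_{r-1}+1,\dots,n_r$ fill a translate of some $h_i$. We call it
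the \emph{$r$-th hook} of $\ttt$ and say that it has \emph{type} $i$.
Translating it back and subtracting $n_{r-1}$ from its entries gives
$\ttt^r\in\Std(h_i)$.

Identify $\cH_e^{\ot d}$ with a parabolic subalgebra of $\cH_n$ by sending the
generator $T_k$ of the $r$-th factor to $T_{n_{r-1}+k}$. This subalgebra
commutes with $M$ and with every $b_{\rho,j}$, so multiplication by $f$ is a
homomorphism $\beta\colon\cH_e^{\ot d}\to C$. Let $\beta_r$ be its restriction
to the $r$-th factor. These maps are also defined over $\cO$ and $K$. The
coefficients in~\eqref{eq:semi} depend only on differences of contents, so for
admissible $\ttt$
\begin{equation}\label{eq:act}
 \text{$\beta_r(a)$ acts on $v_{\ttt}$ as $a$ acts on $v_{\ttt^r}$, leaving
 the rest of $\ttt$ unchanged.}
\end{equation}
Hence $\beta_r(b_{\vn,1})=f$, and $\beta$ restricts to a unital homomorphism
$\beta\colon D\to C$. We do not claim that it is graded.

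\begin{lem}\label{lem:proj}
Via $\beta$, the $D^{\cO}$-module $f\cH_n^{\cO}$ and the $D$-module $C$ are
projective.
\end{lem}

\begin{proof}
A Hecke algebra is free over a parabolic subalgebra. As $f$ commutes with our
parabolic subalgebra, $f\cH_n^{\cO}$ and $A$ are direct summands of free
modules. By~\eqref{eq:MC}, $A$ is a direct sum of copies of $C$.
\end{proof}

Let $J\subset I^e$ be the set of residue sequences of standard tableaux of
shapes $h_0,\dots,h_{e-1}$. For $\ui=(\bi^1,\dots,\bi^d)\in J^d$ put
$e(\ui)=e(\bi^1)\ot\cdots\ot e(\bi^d)$. These are orthogonal idempotents of
$D$ with sum $1$. By~\eqref{eq:act}, the idempotent $f(\ui):=\beta(e(\ui))$
projects onto the span of those admissible $v_{\ttt}$ for which each $\ttt^r$
has residue sequence $\bi^r$. By Lemma~\ref{lem:CK}, this says that the entry
$n_{r-1}+k$ of $\ttt$ has residue $\kappa+i^r_k$ for all $r,k$. So $f(\ui)$ is
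a sum of idempotents $e(\bj)$, $\bj\in I^n$, and has degree $0$.

\subsection{The graded dimension of $C$}

\begin{lem}\label{lem:deg}
Let $\ttt$ be a standard tableau of size $m+e$ whose last $e$ entries fill a
rim hook. Then $\deg\ttt-\deg\ttt_{\le m}$ is $1$ if the node of least content
in the rim hook is filled before the node of greatest content, and is $0$
otherwise.
\end{lem}

\begin{proof}
Let the rim hook correspond to moving a bead from $y$ to $y+e$. It is built by
the moves $p-1\to p$ for $y<p\le y+e$, each made once. If $\chi$ is the
indicator function of the set of beads just after the move $p-1\to p$, then
this move raises the degree by
\[
 \sum_{p'=p-e,\,p-2e,\,\dots}\bigl(\chi(p'-1)-\chi(p')\bigr).
\]
Each $p'\le y$ occurs for exactly one $p$. The values of $\chi$ at integers
less than $y$ never change, and $\chi(p')=1$ for $p'\ll0$. So the total
telescopes to $1-\chi(y)$, with $\chi$ taken just after the move to $y+e$.
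This equals $1$ precisely when the move $y\to y+1$ came earlier.
\end{proof}

The criterion in the lemma is invariant under translation, so every admissible
$\ttt$ satisfies
\begin{equation}\label{eq:add}
 \deg\ttt=\deg\ttt^0+\deg\ttt^1+\cdots+\deg\ttt^d.
\end{equation}

\begin{prop}\label{prop:dim}
For $\ui,\uj\in J^d$ we have
\[
 \gdim f(\ui)Cf(\uj)=\sum_{u\in\fS_d}\prod_{r=1}^d
 \gdim e(\bi^r)Be(\bj^{u(r)}).
\]
Hence $\gdim f(\ui)C=d!\gdim e(\ui)D$ and $\gdim C=d!\gdim D$.
\end{prop}

\begin{proof}
Fix a list $(\ttt^0,\dots,\ttt^d)$ in which $d_i$ of the tableaux
$\ttt^1,\dots,\ttt^d$ have shape $h_i$. By Lemma~\ref{lem:CK}, an admissible
tableau of shape $\la$ with this list exists only if $|\la^{(i)}|=d_i$ for all
$i$. In that case it is specified by the order in which the nodes of each
$\la^{(i)}$ are added, so there are $\prod_i|\Std(\la^{(i)})|$ of them.

Now fix two lists $(\ts^r)$ and $(\ttt^r)$, and count the pairs $(\ts,\ttt)$
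of admissible tableaux of the same shape with these lists. There are none
unless the two lists have the same numbers $d_i$. If they do, there are
$\prod_id_i!$ pairs, because $\sum_{|\mu|=k}|\Std(\mu)|^2=k!$. In both cases
the answer is the number of $u\in\fS_d$ with
$\Shape(\ts^r)=\Shape(\ttt^{u(r)})$ for $1\le r\le d$. Summing over the lists,
and using~\eqref{eq:add} and Theorem~\ref{thm:BK}(iii), we get
\[
 \gdim f(\ui)Af(\uj)=\gdim M\cdot\sum_{u\in\fS_d}\prod_{r=1}^d
 \gdim e(\bi^r)Be(\bj^{u(r)}).
\]
Divide by $\gdim M$, using~\eqref{eq:MC}.
\end{proof}

\section{The block of weight one}\label{sec:one}

For $\bi\in J$, regard the last entry $i_e$ as an integer in
$\{1,\dots,e-1\}$. All these values occur.

\begin{lem}\label{lem:B}
Let $\bi,\bj\in J$.
\begin{enumerate}[(i)]
\item We have $B^Ke(\bi)\cong S^{h_{k-1}}\oplus S^{h_k}$, where $k=i_e$.
\item The graded dimension of $e(\bi)Be(\bj)$ is $1+z^2$ if $i_e=j_e$, is $z$
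if $|i_e-j_e|=1$, and is $0$ otherwise.
\item The algebra $B_{\{0\}}$ is split semisimple, and $e(\bi)$ is primitive
in it.
\item Every central element of $B$ of degree $0$ is a scalar.
\item There is a central element $\zeta$ of $B$, of degree $2$, such that
multiplication by $\zeta$ is a bijection $B_{\{0\}}\to B_{\{2\}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Each hook $h_i$ contains each residue once, so a tableau of shape $h_i$ is
determined by its residue sequence. The hooks with a removable node of residue
$k$ are $h_{k-1}$ and $h_k$. That node ends the first column of $h_{k-1}$ and
the first row of $h_k$, and removing it leaves the same partition in both
cases. So exactly two standard tableaux have residue sequence $\bi$. Their
shapes are $h_{k-1}$ and $h_k$, and by Lemma~\ref{lem:deg} their degrees are
$0$ and $1$ respectively. This gives (i), and (ii) follows by
Theorem~\ref{thm:BK}(iii).

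Thus $B$ is nonnegatively graded, and $B_{\{0\}}$ is generated by the
generators of degree $0$ in Theorem~\ref{thm:BK}(ii). If $i_e=j_e$, the line
$e(\bi)B_{\{0\}}e(\bj)$ is therefore spanned by a product
$\psi_{k_1}\cdots\psi_{k_l}e(\bj)$ of such generators. The reverse product
inverts it, so $e(\bi)$ and $e(\bj)$ are equivalent idempotents of
$B_{\{0\}}$. By (ii), $B_{\{0\}}$ is then a product of $e-1$ matrix algebras
with the $e(\bi)$ as diagonal matrix units. This proves (iii).

A central element of degree $0$ commutes with the $e(\bi)$, so it has the form
$\sum a_{\bi}e(\bi)$ with $a_{\bi}\in F$. Moreover $a_{\bi}=a_{\bj}$ whenever
$e(\bi)Be(\bj)\ne0$, so (iv) follows from (ii). Finally, by (ii) and (iii),
the $B_{\{0\}}$-bimodules $B_{\{0\}}$ and $B_{\{2\}}$ are isomorphic. Let
$\zeta$ be the image of $1$ under an isomorphism. It commutes with
$B_{\{0\}}$ and annihilates $B_{\ge1}$ on both sides, which proves (v).
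\end{proof}

Consequently $D$ is nonnegatively graded, and so is $C$ by
Proposition~\ref{prop:dim}. Moreover $D_{\{0\}}$ is split semisimple,
$\rad D=D_{\ge1}$, and the idempotents $e(\ui)$ are primitive in $D$ and hence
in $D^{\cO}$. The centre of $D$ is the $d$-th tensor power of that of $B$, so
its degree $0$ component consists of scalars.

\section{Freeness of $C$ over $B^{\ot d}$}\label{sec:free}

\begin{lem}\label{lem:filt}
We have $\beta(D_{\ge k})\subset C_{\ge k}$ for all $k$.
\end{lem}

\begin{proof}
It is enough to show that $\beta_r(a)\in C_{\ge\deg a}$ for each nonzero
generator $a$ of $B$ supplied by Theorem~\ref{thm:BK}(ii). This is automatic
in degree $0$.

Let $a\in e(\bi)Be(\bj)$ have degree $1$, so that $i_e\ne j_e$. Then
$\beta_r(a)$ lies in the sum of the spaces $f(\ui)Cf(\uj)$, where $\ui$ and
$\uj$ have $r$-th components $\bi$ and $\bj$ and agree elsewhere. The
multisets $\{i^1_e,\dots,i^d_e\}$ and $\{j^1_e,\dots,j^d_e\}$ differ, so these
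spaces vanish in degree $0$ by Proposition~\ref{prop:dim} and
Lemma~\ref{lem:B}(ii).

A generator $\psi_ke(\bi)$ of $B$ can have degree $2$ only if $e=2$, and then
it is $\psi_1e(0,1)=e(1,0)\psi_1=0$. It remains to consider
$a=(L_k-[i_k])e(\bi)$. Put $m=n_{r-1}$. From~\eqref{eq:act} and the identity
$[c+c']-[c]=q^c[c']$ we obtain
\[
 \bigl(1+(q-1)L_{m+1}\bigr)\beta_r(L_k)=(L_{m+k}-L_{m+1})f.
\]
Reduce this modulo $x$, which gives an identity in $C$, and multiply it by
$\varepsilon=\beta_r(e(\bi))$. By Theorem~\ref{thm:BK}(i), modulo the ideal
$C_{\ge2}$ we have $L_{m+1}f\equiv[\kappa]f$ and
$L_{m+k}\varepsilon\equiv[\kappa+i_k]\varepsilon$. Therefore
\[
 \xi^\kappa\beta_r(L_k)\varepsilon\equiv([\kappa+i_k]-[\kappa])\varepsilon
 =\xi^\kappa[i_k]\varepsilon,
\]
that is, $\beta_r(a)\in C_{\ge2}$.
\end{proof}

So $\beta$ has an associated graded map. This is the unital homomorphism of
graded algebras
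\[
 \eta\colon D\to C,\qquad\eta(a)=\beta(a)_{\{k\}}\quad(a\in D_{\{k\}}).
\]

\begin{prop}\label{prop:free}
Via $\eta$, the $D$-module $C$ is free of rank $d!$, with a basis contained in
$C_{\{0\}}$.
\end{prop}

\begin{proof}
A finite-dimensional module $V$ over the split semisimple algebra $D_{\{0\}}$
is determined by the numbers $\dim e(\ui)V$. So, by
Proposition~\ref{prop:dim}, the $D_{\{0\}}$-module $C_{\{0\}}$ is free of rank
$d!$. Choose a basis $c_1,\dots,c_{d!}$, and put $P=D^{\oplus d!}$. Letting
$D$ act on $C$ via $\beta$, consider the $D$-linear maps
\[
 \phi\colon P\to C,\quad(a_l)\mapsto\sum_l\beta(a_l)c_l,
 \qquad\text{and}\qquad\pi\colon C\to C/C_{\ge1}.
\]
By Lemma~\ref{lem:filt}, $\pi\phi$ is onto with kernel $P_{\ge1}=\rad P$. As
$C$ is projective (Lemma~\ref{lem:proj}), there is a $D$-linear map
$\phi'\colon C\to P$ with $\pi\phi\phi'=\pi$. Then $\phi'\phi$ is the identity
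modulo $\rad P$, so it is invertible and $\phi$ is injective.

Now $\phi(P_{\ge k})\subset C_{\ge k}$, and $P_{\ge k}$ and $C_{\ge k}$ have
the same dimension by Proposition~\ref{prop:dim}. So
$\phi(P_{\ge k})=C_{\ge k}$ for all $k$. Hence the associated graded map
$(a_l)\mapsto\sum_l\eta(a_l)c_l$ is bijective.
\end{proof}

\section{Wreath product relations}\label{sec:wreath}

\subsection{Truncated block transpositions}
For $1\le r<d$ define
\[
 w_r=\prod_{k=1}^e(n_{r-1}+k,\ n_r+k)\in\fS_n,\qquad\theta_r=fT_{w_r}f.
\]
Here, as usual, $T_w$ is the product of the $T_k$ along a reduced expression
for $w$. The element $\theta_r$ is defined over $\cO$, and its reduction lies
in $C$. The permutation $w_r$ has length $e^2$. For $1\le k<e$, conjugation by
$w_r$ interchanges $s_{n_{r-1}+k}$ and $s_{n_r+k}$, and multiplying $w_r$ by
either of them increases its length. So conjugation by $T_{w_r}$ interchanges
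$T_{n_{r-1}+k}$ and $T_{n_r+k}$. It follows that, over each of $\cO$, $K$ and
$F$,
\begin{equation}\label{eq:swap}
 \theta_r\beta(a)=\beta({}^{s_r}a)\theta_r\qquad(a\in D).
\end{equation}
Next, $T_{w_r}$ centralises $\cH_{n_{r-1}}$ and lies in $\cH_{n_{r+1}}$, so it
commutes with $b_{\rho,j}$ for all $j\ne r$. Hence
$\theta_r\theta_t=fT_{w_r}T_{w_t}f$ for $r\ne t$, and so
\begin{equation}\label{eq:far}
 \theta_r\theta_t=\theta_t\theta_r\qquad\text{if }|r-t|>1.
\end{equation}

\begin{lem}\label{lem:calc}
If $\ttt$ is admissible and its $r$-th and $(r+1)$-th hooks have different
types, then $\theta_r^2v_{\ttt}\in(1+x\cO)v_{\ttt}$.
\end{lem}

\begin{proof}
Let the two hooks be $H$ and $H'$, of types $i$ and $j$. They correspond to
nodes $\gamma$ and $\gamma'$ in components $i$ and $j$ of the quotient of
$\Shape(\ttt)$. Put $a=p(\gamma')-p(\gamma)$. Then $e\nmid a$, and $|a|>e$
by~\eqref{eq:gap}. The contents of $H$ are $e$ consecutive integers, and those
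of $H'$ are obtained by adding $a$. So no node of $H$ is adjacent to a node of
$H'$.

Expand $T_{w_r}v_{\ttt}$ by applying~\eqref{eq:semi} along a reduced
expression for $w_r$. Suppose first that we take the second summand at all
$e^2$ steps. Each step then exchanges an entry $k$ in $H$ with the entry $k+1$
in $H'$, so the tableau stays standard, and each pair of nodes in $H\times H'$
is used once. The resulting term is $g(a)v_{w_r\ttt}$, where
\[
 g(a)=\prod_{k,l=1}^e\frac{[a+k-l+1]}{[a+k-l]}
 =\frac{[a+1][a+2]\cdots[a+e]}{[a][a-1]\cdots[a-e+1]}.
\]
The tableau $w_r\ttt$ is admissible, because $H$ and $H'$ both contain each
residue once.

Every other term is a multiple of some $v_{u\ttt}$, where $u$ permutes
$n_{r-1}+1,\dots,n_{r+1}$ and has length less than $e^2$. It is killed by $f$
unless $u\ttt$ is admissible. In that case the $r$-th hook of $u\ttt$ is a
connected subset of $H\cup H'$ of size $e$. It cannot be $H'$, as $u$ would
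then have at least $e^2$ inversions. So it is $H$, of type $i$. However,
apply~\eqref{eq:swap} to the central idempotent for $S^{h_j}$ in the
$(r+1)$-th factor of $D^K$. With~\eqref{eq:act}, this shows that
$\theta_rv_{\ttt}$ involves only tableaux whose $r$-th hook has type $j$. So
the other terms contribute nothing, and $\theta_rv_{\ttt}=g(a)v_{w_r\ttt}$.

In the same way $\theta_rv_{w_r\ttt}=g(-a)v_{\ttt}$. Using
$[-k]=-q^{-k}[k]$, we find
\[
 g(a)g(-a)=q^{e^2}\,\frac{[a+e][a-e]}{[a]^2}.
\]
This lies in $1+x\cO$, since $\xi^e=1$ and $[a\pm e]\equiv[a]\not\equiv0\pmod x$.
\end{proof}

No calculation is needed for two hooks of the same type.

\begin{prop}\label{prop:unip}
The element $\theta_r^2-f$ of $C$ is nilpotent.
\end{prop}

\begin{proof}
By~\eqref{eq:swap}, left multiplication by $\theta_r^2-f$ is an endomorphism
$\nu$ of the $D^{\cO}$-module $f\cH_n^{\cO}$. Fitting's lemma over the
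complete ring $\cO$ gives a decomposition $f\cH_n^{\cO}=U\oplus U'$ into
$\nu$-stable submodules such that $\nu$ is bijective on $U$ and nilpotent on
$U'/xU'$. It suffices to show that $U=0$.

Suppose not. By Lemma~\ref{lem:proj}, $U$ is projective, so it has a direct
summand isomorphic to some $D^{\cO}e(\ui)$. By Lemma~\ref{lem:B}(i), each
tensor factor of $D^Ke(\ui)$ has two non-isomorphic simple summands. So
$K\ot_{\cO}U$ has a simple submodule
$S\cong S^{h_{k_1}}\ot\cdots\ot S^{h_{k_d}}$ with $k_r\ne k_{r+1}$.

Now $f\cH_n^K$ is a direct sum of modules $fS^\la$. By~\eqref{eq:act}, the
$S$-isotypic component of $fS^\la$ is spanned by the admissible $v_{\ttt}$
whose hooks have types $k_1,\dots,k_d$. By Lemma~\ref{lem:calc}, all
eigenvalues of $\nu$ on the $S$-isotypic component of $f\cH_n^K$ lie in
$x\cO$. This component meets $K\ot_{\cO}U$ in a nonzero $\nu$-stable subspace.
But an automorphism of an $\cO$-lattice has no eigenvalue in $x\cO$, a
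contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main2}}
From now on we work over $F$ and write $1$ for the identity $f$ of $C$. We
identify $D$ with a graded subalgebra of $C$ via $\eta$, which is injective by
Proposition~\ref{prop:free}. Put
\[
 \tau_r=(\theta_r)_{\{0\}}\qquad(1\le r<d).
\]
As $C$ is nonnegatively graded, $c\mapsto c_{\{0\}}$ is an algebra
homomorphism. So $\tau_r^2-1$ is nilpotent by Proposition~\ref{prop:unip}, and
in particular $\tau_r$ is invertible. By~\eqref{eq:far}, $\tau_r$ and $\tau_t$
commute if $|r-t|>1$. Taking degree $k$ components in~\eqref{eq:swap} for
$a\in D_{\{k\}}$ gives $\tau_ra={}^{s_r}a\,\tau_r$.

For each $u\in\fS_d$ choose a reduced expression $u=s_{r_1}\cdots s_{r_l}$,
and put $\tau_u=\tau_{r_1}\cdots\tau_{r_l}$. Then $\tau_u$ is a unit of degree
$0$, and $\tau_ua={}^ua\,\tau_u$ for all $a\in D$.

\begin{lem}\label{lem:ded}
We have $C_{\{0\}}=\bigoplus_{u\in\fS_d}D_{\{0\}}\tau_u$. Every element of
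$C_{\{0\}}$ that commutes with $D$ is a scalar.
\end{lem}

\begin{proof}
Let $\zeta_r\in D$ be the central element $\zeta$ of Lemma~\ref{lem:B}(v),
placed in the $r$-th factor. Multiplication by $\zeta_r$ maps $D_{\{0\}}$
bijectively onto $B_{\{0\}}^{\ot r-1}\ot B_{\{2\}}\ot B_{\{0\}}^{\ot d-r}$,
and the sum of these $d$ spaces is direct. By Proposition~\ref{prop:free}, it
follows that for $c_1,\dots,c_d\in C_{\{0\}}$
\begin{equation}\label{eq:indep}
 \zeta_1c_1+\cdots+\zeta_dc_d=0\quad\Longrightarrow\quad c_1=\cdots=c_d=0.
\end{equation}

Put $C^u=\{c\in C_{\{0\}}\mid c\zeta_r=\zeta_{u(r)}c\text{ for all }r\}$. We
claim that the sum of the $C^u$ is direct. Suppose that $\sum_uc_u=0$ with
$c_u\in C^u$. Multiply on the right by $\zeta_1$ and apply~\eqref{eq:indep}.
This gives $\sum_{u(1)=t}c_u=0$ for each $t$. Treating these shorter relations
in the same way with $\zeta_2,\dots,\zeta_d$ in turn, we get $c_u=0$ for every
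$u$, as claimed.

Now $D_{\{0\}}\tau_u\subset C^u$, and $D_{\{0\}}\tau_u$ has the same dimension
as $D_{\{0\}}$ because $\tau_u$ is a unit. Since
$\dim C_{\{0\}}=d!\dim D_{\{0\}}$, we conclude that $C^u=D_{\{0\}}\tau_u$ and
$C_{\{0\}}=\bigoplus_uC^u$. An element of $C_{\{0\}}$ commuting with $D$ lies
in $C^1=D_{\{0\}}$. It is then central in $D$, and hence a scalar.
\end{proof}

The elements $\tau_r^2$ and $(\tau_r\tau_{r+1})^3$ commute with $D$, so they
are scalars. The first is $1$, because $\tau_r^2-1$ is nilpotent. Call the
second $\omega_r$. Conjugation by the involution $\tau_r$ inverts
$\tau_r\tau_{r+1}$, so $\omega_r=\pm1$. Define signs by $\epsilon_1=1$ and
$\epsilon_{r+1}=\omega_r\epsilon_r$. Then the elements $\epsilon_r\tau_r$
satisfy the Coxeter relations of $\fS_d$, and we obtain a homomorphism of
graded algebras
\[
 B\wr\fS_d\to C,\qquad a\mapsto\eta(a)\quad(a\in D),\qquad
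 s_r\mapsto\epsilon_r\,(fT_{w_r}f)_{\{0\}}.
\]
Its image contains $D$, and contains $C_{\{0\}}$ by Lemma~\ref{lem:ded}. So it
is onto by Proposition~\ref{prop:free}. Both sides have dimension $d!\dim D$,
so it is an isomorphism. Together with~\eqref{eq:MC}, this proves
Theorems~\ref{thm:main2} and~\ref{thm:main1}.\qed

\end{document}
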